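\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\WAS}{\mathrm{WAS}}
\newcommand{\EWAS}{\mathrm{EWAS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Asymptotic symmetry on planar continua]
{Weak Asymptotic Symmetry of Embeddings of Planar Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

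\begin{document}

\begin{abstract}
We prove that every weakly asymptotically symmetric ($\WAS$) embedding of a closed connected subset of $\C$ into $\C$ is asymptotically symmetric ($\AS$). The case of Jordan curves settles the $\WAS$--$\AS$ problem of Brania and Yang. For quasisymmetric embeddings, the equidistant condition $\EWAS$ already suffices. This removes the assumptions of asymptotic conformality and uniform continuity from recent theorems of Matsuzaki and Tao.

We also extend the rigidity theorem of McKemie and Vaaler, for quasisymmetric embeddings, from the real line to every unbounded closed connected planar set. Finally, we show that $\WAS$ does not imply $\AS$ if either the source or the target is allowed to lie in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $h\colon X\to Y$ be an embedding between metric spaces, with both distances written as $|x-y|$. Given a homeomorphism $\eta$ of $[0,\infty)$, the map $h$ is \emph{$\eta$-quasisymmetric} \cite{TV} if
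\[
 |a-x|\le t|b-x|\quad\implies\quad |h(a)-h(x)|\le\eta(t)\,|h(b)-h(x)|
\]
for all $a,b,x\in X$ and $t>0$. It is \emph{weakly $H$-quasisymmetric} if this holds for $t=1$ with a constant $H$ in place of $\eta(1)$.

Brania and Yang \cite{BY} introduced a small-scale version of this notion in order to describe symmetric quasicircles. They call $h$ \emph{asymptotically symmetric} ($\AS$) if, for all $\varepsilon>0$ and $t>0$, the implication
\begin{equation}\label{eq:AS}
 |a-x|\le t|b-x|\quad\implies\quad |h(a)-h(x)|\le(1+\varepsilon)t\,|h(b)-h(x)|
\end{equation}
holds as soon as $\diam\{a,b,x\}$ is smaller than some positive number depending on $\varepsilon$ and $t$. The case $t=1$ alone defines \emph{weak asymptotic symmetry} ($\WAS$). A triple $(a,x,b)$ is \emph{symmetric} if $|a-x|=|b-x|$. Testing the $\WAS$ condition only on symmetric triples gives \emph{equidistant weak asymptotic symmetry} ($\EWAS$), in the terminology of \cite{MT}. Thus $\AS\Rightarrow\WAS\Rightarrow\EWAS$.

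In \cite[Section~4]{BY} it is shown, using work of Gardiner and Sullivan \cite{GS}, that $\WAS$ implies $\AS$ for homeomorphisms of the unit circle $\mathbb S$. The same section asks whether this remains true for embeddings of an arbitrary Jordan curve into the plane.

The strongest earlier results that we know of are due to Matsuzaki and Tao \cite{MT}. They proved that $\EWAS$ implies $\AS$ for a quasisymmetric homeomorphism $h\colon\Gamma_1\to\Gamma_2$ between quasilines in three cases: $\Gamma_1$ is asymptotically conformal; $\Gamma_2=\R$; or $\Gamma_2$ is asymptotically conformal and $h$ is uniformly continuous. They also treated bounded quasicircles of which at least one is asymptotically conformal. In each case one of the two curves becomes a straight line under magnification, so that a theorem of McKemie and Vaaler \cite{MV} identifies the limit of the rescaled maps.

Our main result needs no regularity of either set.

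\begin{theorem}\label{thm:main}
Let $X\subset\C$ be closed and connected, and let $h\colon X\to\C$ be an embedding. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $h$ is $\AS$.
\item $h$ is $\WAS$.
\item $h$ is $\EWAS$, and there are $H\ge1$ and $\rho_0>0$ such that $h$ is weakly $H$-quasisymmetric on every subset of $X$ of diameter at most $\rho_0$.
\end{enumerate}
In particular, $\AS$, $\WAS$ and $\EWAS$ are equivalent when $h$ is quasisymmetric.
\end{theorem}

Taking $X$ to be a Jordan curve answers the question of Brania and Yang affirmatively. Taking $X$ to be a quasiline or a quasicircle gives the equivalences of \cite{MT} for all pairs of such curves. Theorem~\ref{thm:main} follows from the next statement, whose constant depends neither on the set nor on the map. A \emph{continuum} is a nonempty compact connected metric space.

\begin{theorem}\label{thm:uniform}
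For all $H\ge1$, $\varepsilon>0$ and $t>0$ there is $\delta>0$ with the following property. Let $K\subset\C$ be a continuum, and let $h\colon K\to\C$ be a weakly $H$-quasisymmetric embedding such that
\[
 |h(a)-h(x)|\le(1+\delta)|h(b)-h(x)|
\]
for every symmetric triple in $K$. Then \eqref{eq:AS} holds for all $a,b,x\in K$ with $|b-x|\le\delta\diam K$.
\end{theorem}

We say that a symmetric triple is \emph{preserved} if its image is symmetric. A \emph{similarity} is a map that multiplies all distances by one positive constant. Theorem~\ref{thm:uniform} also yields a rigidity statement.

\begin{theorem}\label{thm:rigid}
Let $X\subset\C$ be closed, connected and unbounded. Every weakly quasisymmetric embedding $h\colon X\to\C$ that preserves all symmetric triples is a similarity.
\end{theorem}

For $X=\R$ this is contained in \cite{MV}. For sets with interior points, closely related results are known in the theory of ordinal embeddings \cite{KL,A,ABK}. Unboundedness is necessary, as one sees by bending a segment into a short circular arc.

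The restriction to the plane is also necessary, in the source as well as in the target.

\begin{theorem}\label{thm:space}
There is an embedding $f\colon\mathbb S\to\R^3$ such that both $f$ and $f^{-1}\colon f(\mathbb S)\to\mathbb S$ are $\WAS$, but neither is $\AS$.
\end{theorem}

Two further examples show that connectedness cannot be dropped from Theorem~\ref{thm:main}, and that the second requirement in (iii) cannot be dropped when $X=\R$. We do not know whether that requirement follows from $\EWAS$ when $X$ is compact.

As in \cite{MT}, we argue by contradiction and rescale. Since the limit sets need not be lines, or even locally connected, we then study very long chords. Three distant clusters of points placed at the vertices of an isosceles triangle satisfy a functional equation of Pexider type, which makes the map linear in the direction of each long chord. A counterexample must therefore be almost horizontal on large scales and preserve real parts. Its failure to be an isometry is then measured by an indefinite quadratic form in the two imaginary parts. We show that these imaginary parts are bounded, and we use equilateral chains, produced by the Poincar\'e--Miranda theorem, to show that the form vanishes.

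Section~\ref{sec:prelim} states the results that we quote. Section~\ref{sec:exceptional} turns a failure of Theorem~\ref{thm:uniform} into a sequence of maps and describes its limits. Section~\ref{sec:chords} proves Theorem~\ref{thm:uniform}, and Section~\ref{sec:consequences} deduces Theorems~\ref{thm:main} and~\ref{thm:rigid}. The examples are given in Section~\ref{sec:examples}.

\section{Preliminary results}\label{sec:prelim}

We write $\ip{u}{v}=\re(u\bar v)$, and $D(x,r)$ for an open disk. The first result is \cite[Theorem~1]{MV}, and the second is \cite[Theorem~10.19 and Corollary~10.22]{H}.

\begin{theorem}[McKemie--Vaaler]\label{thm:MV}
If $g\colon\R\to\C$ is continuous and $|g(x+s)-g(x)|=|g(x-s)-g(x)|$ for all $x,s\in\R$, then $g(x)=Ax+B$ or $g(x)=Ae^{i\theta x}+B$ with $A,B\in\C$ and $\theta\in\R$. In particular, $g$ is affine if it is injective.
\end{theorem}

\begin{theorem}\label{thm:weakQS}
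A weakly $H$-quasisymmetric embedding of a connected subset of $\C$ into $\C$ is $\eta$-quasisymmetric, where $\eta$ depends only on $H$.
\end{theorem}

We also use the boundary bumping theorem \cite[Chapter~V]{N}: if $F$ is a proper closed subset of a continuum $K$, then every component of $F$ meets the closure of $K\setminus F$. For a closed set $X\subset\C$ and $x\in X$, let $X(x,r)$ be the component of $X\cap\overline{D}(x,r)$ containing $x$.

\begin{lemma}\label{lem:continua}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X\subset\C$ is closed and connected and $\diam X>2r$, then $X(x,r)$ meets $\partial D(x,r)$ for every $x\in X$.
\item If $\varphi$ is a continuous real function on a continuum $K$ and $[s_0,s_1]\subset\varphi(K)$, then $\varphi(K')=[s_0,s_1]$ for some subcontinuum $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply boundary bumping to the closure of $X$ in the Riemann sphere. For (b), let $K''$ be a component of $\{\varphi\le s_1\}$ on which $\varphi$ takes the value $s_0$. By boundary bumping, $\varphi$ also takes the value $s_1$ on $K''$. In the same way, a component of $K''\cap\{\varphi\ge s_0\}$ on which $\varphi$ takes the value $s_1$ serves as $K'$.
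\end{proof}

The next lemma is the Poincar\'e--Miranda theorem with intervals replaced by continua. We include the reduction to the classical statement \cite{Ku}.

\begin{lemma}\label{lem:miranda}
Let $K_1,\dots,K_m$ be continua with points $p_j^\pm\in K_j$. Let $F_1,\dots,F_m$ be continuous real functions on $K_1\times\dots\times K_m$ such that $\pm F_j\ge0$ whenever the $j$-th coordinate equals $p_j^\pm$. Then the functions $F_j$ have a common zero.
\end{lemma}

\begin{proof}
Given $\rho>0$, join $p_j^-$ to $p_j^+$ by a chain of $l+1$ points of $K_j$ with steps less than $\rho$, using the same $l$ for all $j$. Then $F=(F_1,\dots,F_m)$ induces a map on the grid $\{0,\dots,l\}^m$. Extend it multilinearly over each unit cube. The sign conditions hold on the faces of $[0,l]^m$, so the extension has a zero by the classical theorem. By uniform continuity, the values of $F$ at the vertices of a unit cube containing this zero tend to $0$ with $\rho$. Compactness gives a zero of $F$.
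\end{proof}

\section{Exceptional sequences and their limits}\label{sec:exceptional}

Let $X_n\subset\C$ be continua with $\diam X_n\to\infty$, and let $h_n\colon X_n\to\C$ be $\eta$-quasisymmetric embeddings with a common $\eta$. We call $(h_n)$ \emph{exceptional} if it has the following two properties.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Uniformly over the symmetric triples $(a,x,b)$ in $X_n$,
\[
 |h_n(a)-h_n(x)|^2-|h_n(b)-h_n(x)|^2\to0.
\]
\item\label{E2} There are positive numbers $R_0,r_1,r_1',r_2,r_2'$ with $r_1'/r_1\ne r_2'/r_2$, and numbers $\theta_n\to0$, such that every subcontinuum of $X_n$ of diameter at least $R_0$ contains, for each $j\in\{1,2\}$, points $p,q$ with
\[
 \bigl||p-q|-r_j\bigr|\le\theta_n,\qquad \bigl||h_n(p)-h_n(q)|-r_j'\bigr|\le\theta_n.
\]
\end{enumerate}
Property \ref{E1} implies the same statement without the squares.

\subsection{Construction of an exceptional sequence}

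\begin{proposition}\label{prop:exists}
If Theorem~\ref{thm:uniform} is false, then an exceptional sequence exists.
\end{proposition}

\begin{proof}
Suppose that $H,\varepsilon,t$ admit a counterexample $h_n\colon K_n\to\C$ for each $\delta=1/n$. By Theorem~\ref{thm:weakQS}, these maps are $\eta$-quasisymmetric with a common $\eta$. After composing with similarities, the offending triple is $(a_n,0,1)$, and
\[
 h_n(0)=0,\quad h_n(1)=1,\quad \diam K_n\ge n,\quad |a_n|\le t,\quad (1+\varepsilon)t<|h_n(a_n)|\le\eta(|a_n|).
\]
Along a subsequence, $|a_n|\to r_2\in(0,t]$ and $|h_n(a_n)|\to r_2'\ge(1+\varepsilon)t$. Put $r_1=r_1'=1$. Choose $R_n\to\infty$ so slowly that $R_n^2+\eta(R_n)^2=o(n)$, and let $X_n=K_n(0,R_n)$. Then $\diam X_n\to\infty$. Since $|h_n|\le\eta(R_n)$ on $X_n$, property \ref{E1} holds.

To prove \ref{E2}, fix $n$ and $w\in\{1,a_n\}$, and put $r=|w|$. Define compact sets by $Z_0=\{0\}$ and
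\[
 Z_{k+1}=Z_k\cup\{y\in X_n: |y-z|=r\text{ for some }z\in Z_k\}.
\]
By induction on $k$, if $z\in Z_k$, $y\in X_n$ and $|y-z|=r$, then
\begin{equation}\label{eq:steps}
 (1+1/n)^{-k-1}\le\frac{|h_n(y)-h_n(z)|}{|h_n(w)|}\le(1+1/n)^{k+1}.
\end{equation}
As long as some point of $X_n$ has distance at least $r$ from $Z_k$, connectedness gives a point $y_k\in X_n$ at distance exactly $r$ from $Z_k$, and $y_k\in Z_{k+1}$. The points $y_k$ are $r$-separated and lie in $\overline D(0,R_n)$. Hence, for some $N=O(R_n^2)=o(n)$, every point of $X_n$ has distance less than $r$ from $Z_N$.

A subcontinuum of diameter greater than $2r$ therefore meets a circle of radius $r$ centered in $Z_N$. So it contains a point $p\in Z_{N+1}$, and then also a point $q$ with $|p-q|=r$. Now \eqref{eq:steps} gives \ref{E2} with $R_0=2\max\{1,t\}+1$.
\end{proof}

\subsection{Limits}

Let $(h_n)$ be exceptional. For large $n$ and $x\in X_n$, apply \ref{E2} with $j=1$ to $X_n(x,R_0)$. One of the two points obtained, say $p$, satisfies $|p-x|\ge|p-q|/2$. By quasisymmetry, both $|p-x|$ and $|h_n(p)-h_n(x)|$ are bounded above and below by positive constants. Using quasisymmetry again, we find a constant $C_0$ such that
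\begin{equation}\label{eq:bounds}
 \frac1{C_0\,\eta(C_0/|x-y|)}\le|h_n(x)-h_n(y)|\le C_0\,\eta(C_0|x-y|)
\end{equation}
for all large $n$ and all distinct $x,y\in X_n$.

Let $x_n\in X_n$. After passing to a subsequence, the graphs of the maps $z\mapsto h_n(x_n+z)-h_n(x_n)$ converge as closed subsets of $\C^2$, in the sense of Kuratowski. By \eqref{eq:bounds}, the limit is the graph of a continuous injection $h_A\colon A\to\C$ of a closed set $A\ni0$. We may also assume that, for each integer $k\ge1$, the continua $X_n(x_n,k)-x_n$ converge in the Hausdorff metric to a continuum $A_k$. We call $A$ a \emph{limit at} $x_n$. The union $A_*$ of the increasing sequence $A_k$ is connected and unbounded.

Points $y_n\in X_n$ \emph{represent} $y\in A$ if $y_n-x_n\to y$; in that case $h_n(y_n)-h_n(x_n)\to h_A(y)$. A continuum in $A$ is \emph{admissible} if it is the Hausdorff limit of $K_n-x_n$ along a further subsequence, for some continua $K_n\subset X_n$. This notion refers to the subsequence currently in use. Each $A_k$ is admissible. Lemma~\ref{lem:continua}(b) and \ref{E2} give the following facts.
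\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $K$ is admissible, $\varphi\colon\C\to\R$ is real linear, and $J$ is a compact interval in the interior of $\varphi(K)$, then $\varphi(K')=J$ for some admissible $K'\subset K$.
\item\label{A2} The map $h_A$ is not a similarity on any admissible continuum of diameter greater than $R_0$.
\end{enumerate}

A symmetric triple in $A$ need not be a limit of symmetric triples in $X_n$. The next lemma deals with this difficulty.

\begin{lemma}\label{lem:triple}
Let $(a,x,b)$ be a symmetric triple in a limit $A$. If the function $|\cdot-x|$ on $A$ has neither a local maximum nor a local minimum at $a$, then $h_A$ preserves this triple.
\end{lemma}

\begin{proof}
We may assume $a\ne b$. Fix $0<\rho<|a-b|$. By Lemma~\ref{lem:continua}(a), there are nondegenerate continua $K_x\ni x$ and $K_b\ni b$, admissible along a common subsequence, that lie within distance $\rho$ of $x$ and $b$ respectively. The function
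\[
 (x',b')\longmapsto|a-x'|-|b'-x'|
\]
does not vanish identically on $K_x\times K_b$. Indeed, otherwise $K_x$ would lie on the perpendicular bisector of $a$ and $b'$ for two different points $b'$, and these are two different lines.

Suppose that the function takes a positive value; the other case is analogous. Replace $a$ by a point $a'\in A$ with $|a'-x|<|a-x|$ and $|a'-a|<\rho$, so close to $a$ that a positive value persists. The new function is negative at $(x,b)$. The intermediate value theorem, applied on the products of the approximating continua, now gives symmetric triples in $X_n$. By \ref{E1}, they subconverge to a preserved triple whose points are within $\rho$ of $a,x,b$. Let $\rho\to0$.
\end{proof}

For $u\in\C\setminus\{0\}$, call $p\in A$ a \emph{crossing point for} $u$ if every neighborhood of $p$ contains an admissible continuum on which $\ip{\,\cdot-p}{u}$ takes both signs.

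\begin{lemma}\label{lem:crossing}
Every limit $A$ has empty interior. If $K\subset A$ is admissible and $\ip{K}{u}$ is a nondegenerate interval, then the values of $\ip{\cdot}{u}$ at the crossing points for $u$ in $K$ are dense in this interval.
\end{lemma}

\begin{proof}
The first part follows the reasoning used for ordinal embeddings in \cite{A,ABK}. Suppose that $A$ contains an open disk $P$. By Lemma~\ref{lem:triple}, every symmetric triple $(a,x,b)$ in $A$ with $a\in P$ is preserved. Every line meeting $P$ is the perpendicular bisector of two points of $P$, so $h_A|_P$ preserves collinearity, and hence midpoints. Thus $h_A|_P$ is affine. It maps small circles into circles, so it is a similarity, and we may assume that it is the identity. For any $x\in A$, some circle centered at $x$ has an arc in $P$. The point $h_A(x)$ is equidistant from all points of this arc, so $h_A(x)=x$. This contradicts \ref{A2}.

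For the second part, we may assume $u=1$. Let $J_0$ be a nondegenerate compact interval in the interior of $\re K$, and choose an admissible $K^0\subset K$ with $\re K^0=J_0$. Suppose that $K^j$ and $J_j=\re K^j$ have been chosen. Take a nondegenerate compact interval $J_{j+1}$ in the interior of $J_j$, at most half as long as $J_j$. If $\im K^j$ is nondegenerate, we arrange in addition that the segment $J_{j+1}+im$ misses $A$ for some $m$ in the middle third of $\im K^j$. This is possible because $A$ is closed and has empty interior.

By \ref{A1}, there is an admissible $K^{j+1}\subset K^j$ with $\re K^{j+1}=J_{j+1}$. If $m$ was chosen, then $K^{j+1}$ lies on one side of the line $\im z=m$. Thus, in all cases, $\im K^{j+1}$ is at most two thirds as long as $\im K^j$. The continua $K^j$ shrink to a point whose real part is interior to every $J_j$, and this is a crossing point.
\end{proof}

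\subsection{Linear relations}

A \emph{refinement} of $(h_n)$ is obtained by passing to a subsequence and restricting the maps to subcontinua whose diameters tend to infinity. It is again exceptional. A pair $(u,v)\in\C^2$ is a \emph{relation} for $(h_n)$ if the oscillation of
\[
 z\longmapsto\ip{z}{u}-\ip{h_n(z)}{v}
\]
on $X_n$ tends to $0$. The relations form a real vector space, which can only grow under refinement. Hence every exceptional sequence has a refinement that is \emph{saturated}, meaning that all of its own refinements have the same relations.

\begin{lemma}\label{lem:relation}
Let $A$ be a limit of a saturated sequence.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\ip{y}{u}=\ip{h_A(y)}{v}$ for all $y\in A_*$, then $(u,v)$ is a relation.
\item The set $A_*$ is not contained in a line.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the oscillation on $X_n(x_n,k)$ tends to $0$ for each fixed $k$. It therefore tends to $0$ on $X_n(x_n,k_n)$ if $k_n\to\infty$ slowly enough. So $(u,v)$ is a relation for a refinement, and hence for $(h_n)$.

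If (b) fails, then (a) gives a relation $(u,0)$ with $u\ne0$. Thus $X_n$ lies within $o(1)$ of a line, and its projection to that line is an interval whose length tends to infinity. A limit $B$ at points projecting to the midpoints of these intervals is a whole line. By Lemma~\ref{lem:triple} and Theorem~\ref{thm:MV}, the map $h_B$ is affine, contrary to \ref{A2}.
\end{proof}

\section{Long chords and proof of Theorem~\ref{thm:uniform}}\label{sec:chords}

By Proposition~\ref{prop:exists}, it suffices to show that no exceptional sequence exists. Throughout this section we assume that one does.

\subsection{Linearity in the direction of a long chord}

\begin{proposition}\label{prop:chord}
Let $(h_n)$ be saturated, and let $a_n,b_n\in X_n$ satisfy
\[
 L_n\coloneqq|a_n-b_n|\to\infty,\qquad L_n\le\tfrac1{10}\diam X_n.
\]
Suppose that the unit vectors in the directions of $a_n-b_n$ and $h_n(a_n)-h_n(b_n)$ converge to $e$ and $e'$. Then there is $\lambda>0$ such that $(\lambda e,e')$ is a relation and $|h_n(a_n)-h_n(b_n)|/L_n\to\lambda$.
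\end{proposition}

\begin{proof}
Some point of $X_n$ has distance at least $4L_n$ from both $a_n$ and $b_n$. Let $E_n$ be its component in
\[
 X_n\setminus\bigl(D(a_n,L_n/2)\cup D(b_n,L_n/2)\bigr).
\]
By boundary bumping, $E_n$ meets one of the two bounding circles. Interchanging $a_n$ and $b_n$ only changes the signs of $e$ and $e'$. So, along a subsequence, we may assume that $E_n$ meets the circle around $b_n$.

Let $A$ and $B$ be limits at $a_n$ and $b_n$. By Lemma~\ref{lem:relation}(b), the convex hull of some $B_k$ has an interior point $b^*$. Fix $a^*\in A$, represented by $a_n^*$. For large $n$, choose $c_n\in E_n$ with
\[
 |c_n-(b_n+b^*)|=|a_n^*-(b_n+b^*)|.
\]
Pass to a subsequence along which there is a limit $C$ at $c_n$, and along which the directions of $c_n-b_n$ and $h_n(c_n)-h_n(b_n)$ converge to unit vectors $d$ and $d'$. Since $|c_n-b_n|=L_n+O(1)$ and $|c_n-a_n|\ge L_n/2$, we have $d\ne e$. For $a\in A$, $b\in B$ and $c\in C$, put
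\begin{align*}
 \alpha(a)&=\ip{a-a^*}{e},&\beta(b)&=\ip{b-b^*}{e-d},&\gamma(c)&=\ip{c}{d},\\
 \alpha'(a)&=\ip{h_A(a)}{e'},&\beta'(b)&=\ip{h_B(b)}{e'-d'},&\gamma'(c)&=\ip{h_C(c)}{d'}.
\end{align*}
By \eqref{eq:bounds}, the lengths of the two image chords tend to infinity. Hence, if $\tilde a_n,\tilde b_n,\tilde c_n$ represent $a,b,c$, first-order expansion of the distances gives
\begin{align*}
 |\tilde a_n-\tilde b_n|-|\tilde c_n-\tilde b_n|&=\alpha(a)-\beta(b)-\gamma(c)+o(1),\\
 |h_n(\tilde a_n)-h_n(\tilde b_n)|-|h_n(\tilde c_n)-h_n(\tilde b_n)|&=\kappa_n+\alpha'(a)-\beta'(b)-\gamma'(c)+o(1),
\end{align*}
where $\kappa_n=|h_n(a_n)-h_n(b_n)|-|h_n(c_n)-h_n(b_n)|$.

The function $\beta$ takes both signs on $B_k$. So for large $n$ there are symmetric triples $(a_n^*,\tilde b_n,c_n)$ with $\tilde b_n\in X_n(b_n,k)$, and \ref{E1} shows that $\kappa_n$ is bounded. Pass to a subsequence with $\kappa_n\to\kappa$. Now let $b$ be a crossing point of $B$ for $e-d$. Applying the same argument to arbitrarily small admissible continua near $b$, we obtain
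\begin{equation}\label{eq:pexider}
 \alpha(a)-\gamma(c)=\beta(b)\quad\implies\quad\alpha'(a)-\gamma'(c)=\beta'(b)-\kappa.
\end{equation}

The set $\beta(B_k)$ is a neighborhood of $0$. By Lemma~\ref{lem:relation}(b), $\gamma(C_*)$ is a nondegenerate interval containing $0$. Thus there are $s_0\in\R$ and $\rho>0$ with
\[
 [-s_0-\rho,-s_0+\rho]\subset\beta(B_k),\qquad[s_0-2\rho,s_0+2\rho]\subset\gamma(C_*).
\]
Let $a_1,a_2\in A$ satisfy $|\alpha(a_j)|<\rho$, and let $b_1,b_2$ be crossing points with $|\beta(b_j)+s_0|<\rho$. If $\alpha(a_1)-\beta(b_1)=\alpha(a_2)-\beta(b_2)$, this common value equals $\gamma(c)$ for some $c\in C$. Two applications of \eqref{eq:pexider} then show that
\begin{equation}\label{eq:increments}
 \alpha(a_1)-\alpha(a_2)=\beta(b_1)-\beta(b_2)\quad\implies\quad\alpha'(a_1)-\alpha'(a_2)=\beta'(b_1)-\beta'(b_2).
\end{equation}
By Lemma~\ref{lem:crossing}, the possible values of $\beta(b_j)$ are dense in $(-s_0-\rho,-s_0+\rho)$.

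Take $b_1=b_2$ in \eqref{eq:increments}. Since $a^*\in A$ was arbitrary, there is a function $F$ with
\[
 \ip{h_A(a)}{e'}=F(\ip{a}{e})\qquad(a\in A).
\]
By compactness, $F$ is continuous on each interval $\ip{A_j}{e}$, and hence on their union $I=\ip{A_*}{e}$. For a dense set of small $s$, \eqref{eq:increments} says that $F(y+s)-F(y)$ does not depend on $y$, as long as $y$ and $y+s$ belong to $I$ and are within $\rho$ of $\ip{a^*}{e}$. By continuity, $F$ is affine near every point of $I$. Thus $F(y)=\lambda y$ on $I$ for some $\lambda\in\R$, and $(\lambda e,e')$ is a relation by Lemma~\ref{lem:relation}(a).

Finally, this relation holds for the whole sequence, so
\[
 \ip{h_n(a_n)-h_n(b_n)}{e'}=\lambda\ip{a_n-b_n}{e}+o(1).
\]
The left side tends to $+\infty$. Hence $\lambda>0$, and division by $L_n$ gives the last assertion.
\end{proof}

\subsection{Reduction to a horizontal strip}

Write
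\[
 \psi_n(z)=(\im z,\im h_n(z))\in\R^2.
\]

\begin{lemma}\label{lem:flat}
There is a saturated exceptional sequence such that
\begin{equation}\label{eq:realpart}
 \diam X_n\cdot\max_{z\in X_n}|\re h_n(z)-\re z|\to0,
\end{equation}
and such that for every $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{eq:flat}
 |\psi_n(x)-\psi_n(y)|\le\varepsilon|\re(x-y)|+C_\varepsilon\qquad(x,y\in X_n,\ n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Start with a saturated sequence, and restrict it to subcontinua whose diameters tend to infinity but are at most one tenth of the original ones. By Proposition~\ref{prop:chord}, every sequence of chords with lengths tending to infinity now has a subsequence giving a triple $(e,e',\lambda)$ as in that proposition.

Consider two such triples. Evaluating the relation of each on the chords of the other gives
\[
 \lambda_2\ip{e_1'}{e_2'}=\lambda_1\ip{e_1}{e_2},\qquad\lambda_1\ip{e_1'}{e_2'}=\lambda_2\ip{e_1}{e_2}.
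\]
So if $e_1$ and $e_2$ are not perpendicular, then
\begin{equation}\label{eq:gram}
 \lambda_1=\lambda_2,\qquad\ip{e_1'}{e_2'}=\ip{e_1}{e_2}.
\end{equation}
If they were also linearly independent, the two relations would force every $h_A$ to be $\lambda_1$ times the orthogonal map sending $e_j$ to $e_j'$, contrary to \ref{A2}. After a rotation, therefore, all the directions $e$ belong to $\{\pm1,\pm i\}$.

It follows that there is $R$ such that, for large $n$, every chord of $X_n$ of length at least $R$ makes an angle of at most $\pi/20$ with a coordinate axis. Call such a chord horizontal or vertical accordingly. Fix $x\in X_n$. The component of $X_n\setminus D(x,R)$ containing a farthest point from $x$ meets $\partial D(x,R)$. It supplies chords from $x$ of one type and of every possible length at least $R$. A chord from $x$ of the other type cannot occur: together with one of these chords it would span an isosceles triangle whose base is longer than $R$ and is neither horizontal nor vertical. So all long chords from $x$ have the same type. For large $n$, any two points of $X_n$ have distance at least $R$ from some third point, so the type does not depend on $x$.

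After passing to a subsequence and rotating, we thus have $e=\pm1$ for all triples. By \eqref{eq:gram}, we may compose the maps $h_n$ with one similarity so that always $\lambda=1$ and $e'=e$. Then $(1,1)$ is a relation, and after translations $\re h_n(z)-\re z\to0$ uniformly on $X_n$. Long chords and their images have slopes tending to $0$, which together with \eqref{eq:bounds} gives \eqref{eq:flat}. Restricting to subcontinua of slowly growing diameter gives \eqref{eq:realpart}.
\end{proof}

We fix such a sequence; its refinements have the same properties. On $\R^2$ consider the bilinear form $Q(v,w)=v_2w_2-v_1w_1$. Write $Q(v)=Q(v,v)$, and call a line parallel to $(1,1)$ or $(1,-1)$ a \emph{null line}. By \eqref{eq:realpart},
\[
 |h_n(x)-h_n(y)|^2-|x-y|^2=Q(\psi_n(x)-\psi_n(y))+o(1)
\]
uniformly on $X_n$. Hence \ref{E1} becomes
\begin{equation}\label{eq:Qinv}
 Q(\psi_n(a)-\psi_n(x))-Q(\psi_n(b)-\psi_n(x))\to0\quad\text{uniformly over symmetric triples.}
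\end{equation}
For a limit $A$, put $\psi_A(y)=(\im y,\im h_A(y))$. Then
\begin{equation}\label{eq:defect}
 |h_A(x)-h_A(y)|^2-|x-y|^2=Q(\psi_A(x)-\psi_A(y)),
\end{equation}
so \ref{A2} implies the following.
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} No admissible continuum of diameter greater than $R_0$ is mapped by $\psi_A$ into a null line.
\end{enumerate}
The length $T_n$ of the interval $\re X_n$ tends to infinity. By Lemma~\ref{lem:continua}(b), every compact interval $J\subset\re X_n$ is the projection of a subcontinuum. By \eqref{eq:flat}, the diameter of that subcontinuum is bounded in terms of the length of $J$.

\begin{lemma}\label{lem:bounded}
After a refinement, $\diam\psi_n(X_n)$ is bounded.
\end{lemma}

\begin{proof}
Let $Y_n$ be a subcontinuum projecting onto the middle tenth of $\re X_n$. We show that $\diam\psi_n(Y_n)$ is bounded. Otherwise, along a subsequence, there are $a_n,b_n\in Y_n$ with $\re a_n<\re b_n$ such that $V_n=\psi_n(a_n)-\psi_n(b_n)$ satisfies $|V_n|\to\infty$. By \eqref{eq:flat}, $L_n=|a_n-b_n|\to\infty$ and $(b_n-a_n)/L_n\to1$. A subcontinuum projecting onto $\re b_n+[L_n/2,2L_n]$ contains a point $c_n$ with $|c_n-b_n|=L_n$, and $(c_n-b_n)/L_n\to1$.

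Put $W_n=\psi_n(c_n)-\psi_n(b_n)$ and $M_n=|V_n|+|W_n|$. We may assume that $(V_n,W_n)/M_n\to(V,W)\ne(0,0)$, and that there are limits $A,B,C$ at $a_n,b_n,c_n$. If $\tilde a_n,\tilde b_n,\tilde c_n$ represent $a,b,c$, then
\begin{equation}\label{eq:collinear}
 |\tilde a_n-\tilde b_n|-|\tilde c_n-\tilde b_n|\to\re(2b-a-c).
\end{equation}
Suppose that the triples $(\tilde a_n,\tilde b_n,\tilde c_n)$ are symmetric. Apply \eqref{eq:Qinv} to them and to $(a_n,b_n,c_n)$, subtract, and divide by $2M_n$. This gives
\[
 Q(V,\psi_A(a)-\psi_B(b))=Q(W,\psi_C(c)-\psi_B(b)).
\]
Together with $\re(a+c)=2\re b$, this says that $\hat a+\hat c=\hat b$, where
\begin{gather*}
 \hat a=\bigl(\re a,\,Q(V,\psi_A(a))\bigr),\qquad \hat c=\bigl(\re c,\,-Q(W,\psi_C(c))\bigr),\\
 \hat b=\bigl(2\re b,\,Q(V-W,\psi_B(b))\bigr).
\end{gather*}
Given any two of the points $a,b,c$, there is a third with $\hat a+\hat c=\hat b$. Indeed, let the third point vary over a subcontinuum of $X_n$ projecting onto a suitable interval of length $2$. By \eqref{eq:collinear} and the intermediate value theorem we obtain symmetric triples, and we take a subsequential limit.

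Let $\hat A,\hat B,\hat C\subset\R^2$ be the sets of all $\hat a,\hat b,\hat c$; each contains the origin. We have shown that
\[
 \hat A+\hat C\subset\hat B\subset\hat A\cap\hat C.
\]
Therefore $\hat A=\hat C$, and this set is closed under addition. If it contained a point with nonzero second coordinate, the positive multiples of that point would violate \eqref{eq:flat}. Hence $Q(V,\psi_A)=0$ on $A$ and $Q(W,\psi_C)=0$ on $C$.

Suppose that $V\ne0$; the case $W\ne0$ is the same. By Lemma~\ref{lem:relation}(a), the oscillation of $Q(V,\psi_n)$ on $X_n$ tends to $0$. Thus $Q(V,V_n)\to0$, and so $Q(V)=0$. The set $\{v:Q(V,v)=0\}$ is then a null line containing $\psi_A(A)$, contrary to \ref{A3}.
\end{proof}

\subsection{Equilateral chains}

Assume from now on that $\diam\psi_n(X_n)$ is bounded. Consider the sum of the oscillations of the two coordinates of $\psi_n$ on $X_n$. Let $\omega$ be the infimum, over all refinements, of the upper limit of this sum. A diagonal argument gives a refinement along which the sum tends to $\omega$, and we pass to it. It has the following property, since otherwise a further refinement would give a value below $\omega$.
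\begin{enumerate}[label=(S)]
\item\label{S} For every $\varepsilon>0$ there is $R>0$ such that, for large $n$, on every subcontinuum of $X_n$ of diameter at least $R$, each coordinate of $\psi_n$ comes within $\varepsilon$ of both its maximum and its minimum on $X_n$.
\end{enumerate}

Choose $a_n\in X_n$ projecting to the midpoint of $\re X_n$, and $b_n\in X_n$ with $\re(b_n-a_n)=\sqrt{T_n}$. Pass to a subsequence along which there are limits $A$ and $B$ at these points and $\psi_n(b_n)-\psi_n(a_n)\to w\in\R^2$. In the rest of this section, crossing points are taken for $u=1$.

\begin{lemma}\label{lem:chain}
If $p$ is a crossing point of $A$ and $b\in B$, then $Q(\psi_A(p)-\psi_B(b)-w)=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$, and let $K\subset A$ be an admissible continuum with $\re K$ nondegenerate. We first find $a\in K$ with
\begin{equation}\label{eq:onesided}
 Q(\psi_A(a)-\psi_B(b)-w)\le\varepsilon^2.
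\end{equation}
We suppress the index $n$ on the following objects. Along a subsequence, there are continua $K_0\subset X_n$ such that $K_0-a_n$ converges to a subset of $K$ and $\re K_0=[\tau-\rho,\tau+\rho]$, where $\rho>0$ does not depend on $n$. Let $x_1$ represent $b$, and put $L=\re x_1-\tau$. Then $L\to\infty$ and $L=o(T_n)$.

Take $R$ from \ref{S}, fix an integer $N$ with $(N-1)\rho\ge R+1$, and put $M=N\rho+1$. For $2\le j\le N+1$, choose a continuum $K_j\subset X_n$ projecting onto the interval with center $\tau+jL$ and radius $M$, except that for $j=N$ the radius is $R$. Let $x_j$ vary in $K_j$ for $j\ne1$, and write
\[
 s_j=\re x_j-\tau-jL\qquad(0\le j\le N+1),
\]
so that $s_1=0$. The imaginary parts of all chords are bounded. Hence $|x_j-x_{j-1}|=L+s_j-s_{j-1}+O(1/L)$, and for $2\le j\le N+1$,
\[
 G_j\coloneqq\sum_{k=1}^j|x_k-x_{k-1}|-j|x_1-x_0|=s_j+(j-1)s_0+O(1/L).
\]
Let $\chi$ be a continuous nondecreasing function that vanishes exactly on $[-\varepsilon,\varepsilon]$, and put
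\[
 G=\chi\bigl(\im h_n(x_N)-\im h_n(x_{N+1})\bigr).
\]
For large $n$, these $N+1$ functions of the $N+1$ variables $x_0,x_2,\dots,x_{N+1}$ satisfy the sign conditions of Lemma~\ref{lem:miranda}, with the following pairing.
\begin{itemize}
\item For $j\ne N$, pair $G_j$ with $x_j$. We have $\pm G_j>0$ when $s_j=\pm M$, because $|(j-1)s_0|\le M-1$.
\item Pair $G_N$ with $x_0$. We have $\pm G_N>0$ when $s_0=\pm\rho$, because $|s_N|\le R\le(N-1)\rho-1$.
\item Pair $G$ with $x_N$. By \ref{S}, $K_N$ contains a point where $\im h_n$ is within $\varepsilon$ of its maximum, and there $G\ge0$. It also contains a point where $\im h_n$ is within $\varepsilon$ of its minimum, and there $G\le0$.
\end{itemize}
At a common zero, all steps of the chain $x_0,x_1,\dots,x_{N+1}$ have the same length, and $|\im h_n(x_N)-\im h_n(x_{N+1})|\le\varepsilon$. Applying \eqref{eq:Qinv} $N$ times, we get
\[
 Q(\psi_n(x_0)-\psi_n(x_1))=Q(\psi_n(x_N)-\psi_n(x_{N+1}))+o(1)\le\varepsilon^2+o(1).
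\]
Thus a subsequential limit $a$ of $x_0-a_n$ satisfies \eqref{eq:onesided}.

Using $\im z$ in place of $\im h_n(z)$ in the definition of $G$, we find in the same way a point of $K$ at which the left side of \eqref{eq:onesided} is at least $-\varepsilon^2$. Now let $\varepsilon\to0$ and let $K$ shrink to $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}

For distinct $v_1,v_2\in\R^2$, the set $\{v:Q(v-v_1)=Q(v-v_2)=0\}$ is either a null line or a pair of points. Each of its connected subsets lies in a null line. Therefore \ref{A3} gives the following statement for every limit $A$.
\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} If $v_1\ne v_2$, then $Q(\psi_A-v_1)$ and $Q(\psi_A-v_2)$ do not both vanish identically on an admissible continuum of diameter greater than $R_0$.
\end{enumerate}

Return to the limits $A$ and $B$ of Lemma~\ref{lem:chain}. That lemma and \ref{A4}, applied to $B$, show that $\psi_A$ takes the same value $v_0$ at all crossing points of $A$. In particular, these points lie on one horizontal line $\Lambda$. Every compact interval is the projection of an admissible continuum in $A$, so the crossing points are dense in $\Lambda$ by Lemma~\ref{lem:crossing}. Hence $\Lambda\subset A$, and $\psi_A=v_0$ on $\Lambda$.

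Let $x,y\in A$ satisfy $|y-x|>\dist(x,\Lambda)$. The circle centered at $x$ through $y$ crosses $\Lambda$ transversally at a point $a$. By Lemma~\ref{lem:triple}, the triple $(a,x,y)$ is preserved, so \eqref{eq:defect} gives
\[
 Q(\psi_A(y)-\psi_A(x))=Q(v_0-\psi_A(x)).
\]
Taking $x\in\Lambda$ shows that $Q(\psi_A-v_0)=0$ on all of $A$. The right side therefore always vanishes, and
\[
 Q(\psi_A(y)-\psi_A(x))=0\qquad\text{whenever }|y-x|>\dist(x,\Lambda).
\]
By \ref{A3}, there are $x_1,x_2\in A$ with $\psi_A(x_1)\ne\psi_A(x_2)$. An admissible continuum of diameter greater than $R_0$ lying far enough to the right of these two points now contradicts \ref{A4}. Thus no exceptional sequence exists, and Theorem~\ref{thm:uniform} is proved. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:rigid}}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from the definitions. Assume (iii); we may suppose that $X$ has more than one point. Given $\varepsilon>0$ and $t>0$, take $\delta\le\min\{\varepsilon,1\}$ as in Theorem~\ref{thm:uniform}. By $\EWAS$, we can choose $\rho>0$ with $2\rho<\min\{\rho_0,\diam X\}$ such that
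\[
 |h(a)-h(x)|\le(1+\delta)|h(b)-h(x)|
\]
for all symmetric triples of diameter at most $2\rho$.

Let $a,b,x\in X$ satisfy $|a-x|\le t|b-x|$ and $\diam\{a,b,x\}\le\delta\rho$. By Lemma~\ref{lem:continua}(a), the continuum $K=X(x,\rho)$ has diameter between $\rho$ and $2\rho$, and it contains points $a^*,b^*$ with $|a^*-x|=|a-x|$ and $|b^*-x|=|b-x|$. Theorem~\ref{thm:uniform} applies to $h|_K$ and gives
\begin{align*}
 |h(a)-h(x)|&\le(1+\varepsilon)|h(a^*)-h(x)|\\
 &\le(1+\varepsilon)^2t\,|h(b^*)-h(x)|\le(1+\varepsilon)^3t\,|h(b)-h(x)|.
\end{align*}
Hence $h$ is $\AS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $x\in X$ and $a,b\in X\setminus\{x\}$, and put $t=|a-x|/|b-x|$. We repeat the preceding argument. Since all symmetric triples are preserved and $X$ is unbounded, $\rho$ may now be taken arbitrarily large. Letting $\varepsilon\to0$, we obtain
\[
 \frac{|h(a)-h(x)|}{|a-x|}\le\frac{|h(b)-h(x)|}{|b-x|}.
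\]
Interchanging $a$ and $b$ gives equality. So the symmetric function $|h(y)-h(x)|/|y-x|$ does not depend on $y$, and it is therefore constant.
\end{proof}

\section{Examples and proof of Theorem~\ref{thm:space}}\label{sec:examples}

\subsection{Iterated helices}

A helix is the standard example of a nonaffine embedding of $\R$ into $\R^3$ that preserves symmetric triples. We insert helices at a sparse sequence of scales. Put
\[
 w(u)=\sqrt{1+4u^{-2}\sin^2(u/2)},\qquad w(0)=\sqrt2.
\]
We regard maps on $\mathbb S$ as $2\pi$-periodic maps on $\R$, and start with $f_0(x)=(\cos x,\sin x,0)$. Given a smooth embedding $f_{k-1}$, choose a smooth periodic orthonormal frame $\nu_1,\nu_2$ of its normal bundle. For a large integer $N=N_k$, define
\[
 f_k(x)=f_{k-1}(x)+\frac{|f_{k-1}'(x)|}{N}\bigl(\nu_1(x)\cos Nx+\nu_2(x)\sin Nx\bigr).
\]
Taylor expansion at $x$ gives
\[
 |f_k(x+s)-f_k(x)|=|f_{k-1}'(x)|\,|s|\,w(Ns)+O(s^2+|s|/N),
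\]
with a constant independent of $x$ and $N$. We use this for $|s|\le N^{-1/2}$. For $N^{-1/2}\le|s|\le\pi$ we use instead $f_k-f_{k-1}=O(1/N)$ and $w(Ns)=1+O(1/N)$. Together these show that
\begin{equation}\label{eq:helix}
 \log\frac{|f_k(x+s)-f_k(x)|}{|f_{k-1}(x+s)-f_{k-1}(x)|\,w(Ns)}=O(N^{-1/2})
\end{equation}
uniformly for $x\in\R$ and $0<|s|\le\pi$. In particular, $f_k$ is a smooth embedding when $N$ is large.

Choose $N_k$ so large that $|f_k-f_{k-1}|$ and the absolute value of \eqref{eq:helix} are at most $2^{-k}$, and so that $N_k\ge MkN_{k-1}$. Here $N_0=1$, and $M$ is a large absolute constant fixed below. Then $f_k$ converges uniformly to a map $f$, and
\begin{equation}\label{eq:chordfunction}
 |f(x+s)-f(x)|=\lambda(x,s)\Psi(|s|),\qquad\Psi(s)=s\prod_{k\ge1}w(N_ks)
\end{equation}
for $0<|s|\le\pi$. The function $\lambda$ is positive and continuous on $\R\times[-\pi,\pi]$, and periodic in $x$. Indeed, the corresponding functions for the maps $f_k$ have these properties, and their logarithms converge uniformly by \eqref{eq:helix}. Thus $f$ is an embedding.

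For $u>0$, the function $\kappa(u)=uw'(u)/w(u)$ satisfies
\[
 1+\kappa(u)=\frac{u^2+u\sin u}{u^2+4\sin^2(u/2)}\ge\frac13,\qquad\kappa(u)=O(\min\{u,1/u\}).
\]
If $M$ is large, then for each $s>0$ the sum of $|\kappa(N_ks)|$ over all but one index $k$ is at most $1/12$. Consequently
\[
 \frac{s\Psi'(s)}{\Psi(s)}=1+\sum_k\kappa(N_ks)\ge\frac14,
\]
so $s^{-1/4}\Psi(s)$ is nondecreasing. Thus $s\le s'$ implies $\Psi(s)\le\Psi(s')$, and $\Psi(s)\le(1+\varepsilon)\Psi(s')$ implies $s\le(1+\varepsilon)^4s'$. The chord length $2\sin(s/2)$ on $\mathbb S$ is increasing on $[0,\pi]$ and asymptotic to $s$. By \eqref{eq:chordfunction} and the uniform continuity of $\lambda$, both $f$ and $f^{-1}$ are $\WAS$.

Now let $s_k=\pi/N_k$. Since $N_{k+1}/N_k\to\infty$, the bound on $\kappa$ shows that the factors with index different from $k$ contribute $1+o(1)$ to $\Psi(2s_k)/\Psi(s_k)$. Hence
\[
 \frac{|f(2s_k)-f(0)|}{|f(s_k)-f(0)|}\to\frac{2w(2\pi)}{w(\pi)}=\frac2{\sqrt{1+4/\pi^2}}<2,
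\]
whereas the corresponding ratio on $\mathbb S$ tends to $2$. This contradicts \eqref{eq:AS} for $f^{-1}$, and the reciprocal ratios contradict it for $f$. Theorem~\ref{thm:space} is proved. \qed

\subsection{The hypotheses of Theorem~\ref{thm:main}}

Connectedness is needed. On the compact set $X=\{0\}\cup\{4^{-n}:n\ge0\}$, the map $h(x)=\sqrt x$ is weakly $1$-quasisymmetric. To see this, note that $h$ is increasing, and that from a point $x>0$ the smaller points lie at distance at most $x$ and the larger ones at distance at least $3x$. The corresponding image distances are at most $\sqrt x$ and at least $\sqrt x$. Thus $h$ is $\WAS$. It is not $\AS$, since the triples $(4^{-n-1},0,4^{-n})$ have ratio $1/4$ and image ratio $1/2$.

The condition $\EWAS$ alone does not suffice on $\R$. Let $h(x)=e^{x+ix^2}$. For $0<s<1$ and $\zeta=s+2ixs$,
\[
 |h(x\pm s)-h(x)|=e^x\bigl(|e^{\pm\zeta}-1|+O(s^2)\bigr),\qquad |e^{\zeta}-1|=e^s|e^{-\zeta}-1|\ge s.
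\]
The ratio of the two chords is therefore $1+O(s)$ uniformly in $x$, and the embedding $h$ is $\EWAS$. However, for $s=\pi/(2x)$ and $x\to+\infty$, the ratio $|h(x+s)-h(x)|/|h(x+2s)-h(x)|$ tends to infinity. So $h$ is not $\WAS$.

\end{document}
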